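\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newcommand{\R}{\mathbb{R}}

\title{On $k$-blocks in graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A $k$-block of a graph is a maximal set of at least $k$ vertices, no two of which can be separated by deleting fewer than $k$ other vertices. Prompted by Mader's theorem on highly connected subgraphs, Carmesin, Diestel, Hamann and Hundertmark asked for the least average degree that forces a $(k+1)$-block, and showed that it lies between $2k-1$ and $3k$. We prove that the answer is $2k-1$. More precisely, for all $n\ge k\ge 2$, the maximum number of edges in an $n$-vertex graph without a $(k+1)$-block is $\lfloor ((2k-1)n-k^2)/2\rfloor$.
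\end{abstract}

\section{Introduction}\label{sec_intro}

A well-known theorem of Mader \cite{M72} states that every graph of average degree at least $4k$ has a $(k+1)$-connected subgraph. Mader \cite{M79} conjectured that $4k$ can be lowered to $3k-1$, and gave examples showing that no smaller value would do (see \cite{BK,C,Kr,Y} for work in this direction). Subgraphs are only one way of describing the highly connected parts of a graph. Tangles and $k$-blocks are two others, and they measure connectivity in the whole graph.

This paper concerns {\it $k$-blocks}. These are the maximal sets of at least $k$ vertices, no two of which can be separated by deleting fewer than $k$ other vertices. Adjacent vertices can never be separated. Vertex sets of this kind were studied by Mader \cite{M78}. Carmesin, Diestel, Hundertmark and Stein \cite{CDHS} proved that the $k$-blocks of any graph can be distinguished by a canonical tree-decomposition, and Wei{\ss}auer \cite{W} gave a structure theorem for graphs without a $(k+1)$-block. Every $(k+1)$-connected subgraph lies in a $(k+1)$-block, but a $(k+1)$-block may well be an independent set. One may therefore hope to force a block with fewer edges than Mader's examples have.

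Carmesin, Diestel, Hamann and Hundertmark \cite[Problem 3]{CDHH} posed the problem of determining $d_k$, the least $d$ such that every graph of average degree at least $d$ has a $k$-block. They proved that $d_{k+1}\le 3k$. They also constructed graphs without a $(k+1)$-block whose average degrees tend to $2k-1$. We are not aware of any later improvement of either bound.

Denote by $f_k(n)$ the maximum number of edges in an $n$-vertex graph without a $(k+1)$-block. Our main result determines this function and solves the problem.

\begin{theorem}\label{thm_main}
For all integers $n\ge k\ge 2$,
$$f_k(n)=\left\lfloor \frac{(2k-1)n-k^2}{2}\right\rfloor .$$
In particular, $d_{k+1}=2k-1$.
\end{theorem}

Along the way we find the number of edges needed to force a large $(k+1)$-block.

\begin{theorem}\label{thm_large}
Let $\ell>k\ge 1$ and $n\ge k$, and write $n-k=q(\ell-k)+r$ with $0\le r<\ell-k$. The maximum number of edges in an $n$-vertex graph in which no $(k+1)$-block has more than $\ell$ vertices is
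$$kn-\binom{k+1}{2}+q\binom{\ell-k}{2}+\binom r2 .$$
\end{theorem}

For example, average degree $3k$ already forces a $(k+1)$-block with at least $2k+2$ vertices.

Two steps of our proof have analogues in the disproof by Huang and Ma \cite{HM} of a conjecture of S\'os and Verstra\"ete on tight cycles. They modified a star locally so as to gain one edge, and then turned this surplus into a constant fraction of all edges by packing many copies of the modification. A local modification of a star also gives our extremal graphs. We apply the idea of amplification in the contrapositive, with a blow-up in place of the packing: if Theorem \ref{thm_main} failed by one edge, then it would fail by a constant factor for larger $k$. An asymptotic upper bound is therefore enough, and we obtain one from the stresses of rigidity theory \cite{AR,CW}. Stresses have been used to count edges before, notably by Kalai \cite{Ka} and Nevo \cite{N}.

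Section \ref{sec_warmup} gives the construction. Section \ref{sec_proof} proves the matching upper bound, together with Theorem \ref{thm_large}. We close with a few remarks and questions.

All graphs are finite and simple. A {\it separation} of $G$ is a partition $(A,T,B)$ of $V(G)$ such that $A$ and $B$ are nonempty and no edge joins them. Its {\it order} is $|T|$, and it {\it separates} each vertex of $A$ from each vertex of $B$. A set of vertices is {\it $k$-inseparable} if no two of its members are separated by a separation of order at most $k$. Thus the $(k+1)$-blocks are the maximal $k$-inseparable sets with more than $k$ vertices. We call $G$ {\it $k$-closed} if every two non-adjacent vertices are separated by a separation of order at most $k$. In a $k$-closed graph the $k$-inseparable sets are exactly the cliques, and every induced subgraph is again $k$-closed.

\section{Warm-up}\label{sec_warmup}

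The simplest dense graph without a $(k+1)$-block is the {\it star} whose center is a clique on $k-1$ vertices, joined completely to an independent set of $n-k+1$ vertices. It has $\binom k2+(k-1)(n-k)$ edges. As in \cite{HM}, we improve on the star by repeatedly trading one edge at its center for two new edges.

\begin{proposition}\label{prop_warmup}
For all $n\ge k\ge 2$,
$$f_k(n)\ge \binom k2+(k-1)(n-k)+\left\lfloor\frac{n-k}{2}\right\rfloor=\left\lfloor \frac{(2k-1)n-k^2}{2}\right\rfloor .$$
\end{proposition}

\begin{proof}
Let $t=\lfloor (n-k)/2\rfloor$. Write the center of the star as $C\cup\{a\}$ with $|C|=k-2$. Call the remaining vertices $b,x_1,y_1,\dots,x_t,y_t$, with one more vertex $z$ if $n-k$ is odd. For each $i$, delete the edge $ay_i$ and add the edges $x_iy_i$ and $by_i$. The resulting graph $G$ has the stated number of edges.

The set $C\cup\{a,b\}$ is a clique, and every other vertex has degree at most $k$. Hence of any two non-adjacent vertices, one is separated from the other by its own neighborhood, which has size at most $k$. So $G$ is $k$-closed. The graph $G-C$ consists of the $4$-cycles $ax_iy_ib$ and the edges $ab$ and (possibly) $az$, so it is bipartite. Therefore every clique of $G$ has at most $k$ vertices, and $G$ has no $(k+1)$-block.
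\end{proof}

\section{Proof of Theorem \ref{thm_main}}\label{sec_proof}

We first reduce the upper bound to an asymptotic one. We then prove a statement about generic vectors, and use it to split stresses along separations.

\subsection{The key lemma}

It is convenient to work with $k$-closed graphs. The following closure is known in the study of treewidth as the improved graph (see \cite{Bo}).

\begin{lemma}\label{lem_closure}
If every $k$-inseparable set of $G$ has at most $\ell$ vertices, then $G$ is a spanning subgraph of a $k$-closed graph with no $K_{\ell+1}$.
\end{lemma}

\begin{proof}
Obtain $G'$ from $G$ by joining every two vertices that form a $k$-inseparable set. If $(A,T,B)$ is a separation of $G$ of order at most $k$, then no new edge joins $A$ to $B$, so it is also a separation of $G'$. Hence $G'$ is $k$-closed. Every clique of $G'$ is $k$-inseparable in $G$, and so has at most $\ell$ vertices.
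\end{proof}

The next lemma amplifies a surplus of one edge into a surplus by a constant factor.

\begin{lemma}\label{lem_amplify}
Suppose that an $n$-vertex graph without a $(k+1)$-block has more than $((2k-1)n-k^2)/2$ edges, and let $c=1/(4kn)$. Then for every integer $m\ge 2n$, with $K=mk$ and $N=mn$, we have
$$f_K(N)\ge (1+c)KN-\frac{K^2}{2}.$$
\end{lemma}

\begin{proof}
By Lemma \ref{lem_closure}, there is a $k$-closed graph $G$ on $n$ vertices with no $K_{k+1}$ and with $2e(G)+n\ge 2kn-k^2+1$. Form $G_m$ by replacing each vertex of $G$ with a clique on $m$ vertices, and each edge with a complete bipartite graph between the corresponding cliques.

Two non-adjacent vertices of $G_m$ come from two non-adjacent vertices of $G$. A separation of $G$ of order at most $k$ that separates the latter yields a separation of $G_m$ of order at most $K$ that separates the former. So $G_m$ is $K$-closed. Its cliques have at most $K$ vertices, and hence it has no $(K+1)$-block. Finally,
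$$e(G_m)=m^2e(G)+n\binom m2\ge KN-\frac{K^2}{2}+\frac{m(m-n)}{2}\ge KN-\frac{K^2}{2}+\frac{m^2}{4},$$
and $m^2/4=cKN$.
\end{proof}

\subsection{Generic vectors}

Given $k\ge1$ and a graph $G$, we assign to each vertex $v$ a vector $p_v\in\R^{k+1}$, so that all the coordinates of these vectors are algebraically independent over $\mathbb{Q}$. In particular, any $k+1$ or fewer of the $p_v$ are linearly independent. We work in the exterior algebra of $\R^{k+1}$. For a set $R$ of vertices, $p_R$ denotes the wedge product of the vectors $p_v$ with $v\in R$ in some fixed order, and $p_\emptyset=1$.

The count of zeros of a Wronskian in the next proof is classical; it is used in the same way by Eisenbud and Harris \cite{EH}.

\begin{lemma}\label{lem_generic}
Let $R,X_1,X_2,X_3,X_4$ be pairwise disjoint sets of vertices with
$$|R|+|X_1|+|X_2|\le k\qquad\text{and}\qquad |R|+|X_3|+|X_4|\le k .$$
Then the elements $p_R\wedge p_x\wedge p_y$, for $(x,y)\in (X_1\times X_2)\cup(X_3\times X_4)$, are linearly independent.
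\end{lemma}

\begin{proof}
The conclusion says that some minor is nonzero, and each minor is a polynomial with integer coefficients in the coordinates of the $p_v$. So it is enough to verify the conclusion for one choice of real vectors, not necessarily generic.

Let $D=k+1-|R|$ and write $\R^{k+1}=W\oplus W'$ with $\dim W=D$. We take the vectors $p_v$ with $v\in R$ to be a basis of $W'$, and choose the other vectors in $W$. The map $\xi\mapsto p_R\wedge\xi$ is injective on $\Lambda^2W$, so it suffices to make the bivectors $p_x\wedge p_y$ independent.

Identify $W$ with the space of real polynomials in $z$ of degree less than $D$. For $i=1,2,3,4$, let $M_i=D-|X_i|$, and let $W_i\subseteq W$ consist of the polynomials divisible by $(z-i)^{M_i}$. Then $\dim W_i=|X_i|$, and we take the vectors $p_v$ with $v\in X_i$ to be a basis of $W_i$. By assumption,
\begin{equation}\label{eq_M}
M_1+M_2\ge D+1\qquad\text{and}\qquad M_3+M_4\ge D+1 .
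\end{equation}
Hence $W_1\cap W_2=W_3\cap W_4=\{0\}$. It follows that the bivectors indexed by $X_1\times X_2$ are independent, and so are those indexed by $X_3\times X_4$. It remains to show that no $\xi\ne0$ lies in the spans of both families.

Suppose that $\xi$ does. If $r\ge1$ is the rank of its coefficient matrix in the first family, then $\xi=\sum_{j=1}^r g_j\wedge h_j$ with independent $g_1,\dots,g_r\in W_1$ and independent $h_1,\dots,h_r\in W_2$. These $2r$ polynomials are independent. Their span $U$ is the image of the skew-symmetric map $W^*\to W$ defined by $\xi$, so $U$ depends only on $\xi$. Applying the same argument to the second family, we get
$$\dim U=2r\qquad\text{and}\qquad \dim(U\cap W_i)\ge r\quad\text{for } i=1,2,3,4 .$$

Let $P$ be the Wronskian of a basis of $U$. It is a nonzero polynomial, and a change of basis multiplies it by a nonzero constant. Using a basis whose members have distinct degrees, we see that
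$$\deg P\le \sum_{j=1}^{2r}(D-j)-\binom{2r}{2}=2r(D-2r).$$
Now fix $i$, and use a basis whose members vanish at $z=i$ to distinct orders $o_1<\dots<o_{2r}$. Since $\dim(U\cap W_i)\ge r$, we have $o_{r+j}\ge M_i+j-1$ for $1\le j\le r$. Also $o_j\ge j-1$ for all $j$. Thus $P$ vanishes at $z=i$ to order at least
$$\sum_{j=1}^{2r}\bigl(o_j-(j-1)\bigr)\ge r(M_i-r).$$
Summing over $i$ and using \eqref{eq_M} gives
$$\deg P\ge r(2D+2-4r)=2r(D-2r)+2r,$$
a contradiction.
\end{proof}

\subsection{Splitting stresses}

Let $\omega$ be a real function on the unordered pairs of distinct vertices of $G$. We say that $\omega$ is {\it balanced} if
\begin{equation}\label{eq_balance}
\sum_{v\ne u}\omega(uv)\,p_u\wedge p_v=0\qquad\text{for every vertex } u .
\end{equation}
A {\it stress} of a subgraph $H\subseteq G$ is a balanced function that vanishes outside $E(H)$. We write $s(H)$ for the dimension of the space of stresses of $H$.

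Summing \eqref{eq_balance} over all $u$ in a set $X$, and noting that the terms with $u,v\in X$ cancel, we see that every balanced $\omega$ satisfies
\begin{equation}\label{eq_cut}
\sum_{u\in X}\sum_{v\notin X}\omega(uv)\,p_u\wedge p_v=0 .
\end{equation}

The following two counts are standard in rigidity theory. We include the short proofs.

\begin{lemma}\label{lem_count}
Let $G$ be a graph on $n$ vertices.
\begin{itemize}
\item[(i)] If $n\ge k$, then $e(G)\le kn-\binom{k+1}{2}+s(G)$.
\item[(ii)] If $n\le k$, then $s(G)=0$. If $n>k$, then $s(G)\le\binom{n-k}{2}$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) The left-hand sides of \eqref{eq_balance} define a linear map from $\R^{E(G)}$ to the space $\bigoplus_u\, p_u\wedge\R^{k+1}$, which has dimension $kn$. The kernel of this map has dimension $s(G)$. By cancellation, its image lies in the kernel of the map to $\Lambda^2\R^{k+1}$ that adds up the components. The latter map is onto, because $k$ of the $p_u$ and one further vector form a basis of $\R^{k+1}$. So the image has dimension at most $kn-\binom{k+1}{2}$.

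(ii) Any $k+1$ or fewer of the vectors are independent. Hence if a stress is nonzero on at most $k$ edges at a vertex, then it vanishes on all edges at that vertex. This settles the case $n\le k$. If $n>k$, fix a set $Z$ of $n-k$ vertices. A stress that vanishes on all pairs inside $Z$ must vanish at every vertex of $Z$, and then everywhere. So a stress is determined by its values on the pairs inside $Z$.
\end{proof}

\begin{lemma}\label{lem_split}
Let $G$ be $k$-closed, and let $(A,T,B)$ be a separation of $G$ of order at most $k$. Then every stress of $G$ is the sum of a stress of $G[A\cup T]$ and a stress of $G[B\cup T]$.
\end{lemma}

\begin{proof}
Let $\omega$ be a stress of $G$. We first split $\omega$ while allowing nonzero values on all pairs inside $T$. For $t\in T$, put $\delta_t=\sum_{a\in A}\omega(ta)\,p_t\wedge p_a$. By \eqref{eq_cut} with $X=A$, we have $\sum_{t\in T}\delta_t=0$. Extend the vectors $p_t$, $t\in T$, to a basis of $\R^{k+1}$ by vectors $e_i$, and write
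$$\delta_t=\sum_{t'\in T\setminus\{t\}}c_{tt'}\,p_t\wedge p_{t'}+\sum_i c'_{ti}\,p_t\wedge e_i .$$
Comparing coefficients in $\sum_t\delta_t=0$ gives $c'_{ti}=0$ and $c_{tt'}=c_{t't}$.

Define $\sigma$ to be equal to $\omega$ on the pairs that meet $A$, to $-c_{tt'}$ on each pair $tt'$ inside $T$, and to zero on all other pairs. Then $\sigma$ is balanced, and so is $\tau=\omega-\sigma$. Outside the pairs inside $T$, the function $\sigma$ is supported on the edges of $G[A\cup T]$, and $\tau$ is supported on the edges of $G[B\cup T]$. On a non-edge inside $T$ we have $\tau=-\sigma$. So it is enough to show that $\sigma(uv)=0$ for all non-adjacent $u,v\in T$.

Since $G$ is $k$-closed, it has a separation $(X,S,Y)$ of order at most $k$ with $u\in X$ and $v\in Y$. Let
$$R=T\cap S,\quad X_1=T\cap X,\quad X_2=T\cap Y,\quad X_3=S\cap A,\quad X_4=S\cap B .$$
These sets are pairwise disjoint, with $R\cup X_1\cup X_2=T$ and $R\cup X_3\cup X_4=S$. Put
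$$\Omega=\sum_{x\in X_1}\sum_{y\in X_2}\sigma(xy)\,p_x\wedge p_y .$$

Apply \eqref{eq_cut} to $\sigma$ and the set $X$. No edge of $G$ joins $X$ to $Y$, so the pairs between $X$ and $Y$ contribute exactly $\Omega$. Every other pair that contributes has its second vertex in $S\cap(A\cup T)=R\cup X_3$. Therefore
$$\Omega\in\sum_{w\in R\cup X_3}p_w\wedge\R^{k+1}.$$
The same argument applied to $\tau$, for which the pairs between $X$ and $Y$ contribute $-\Omega$, gives
$$\Omega\in\sum_{w\in R\cup X_4}p_w\wedge\R^{k+1}.$$

Now expand $\Omega$ with respect to a basis of $\R^{k+1}$ that contains all $p_w$ with $w\in S$. By the last two displays, each basis bivector that occurs either has a factor $p_w$ with $w\in R$, or has one factor indexed by $X_3$ and the other by $X_4$. Consequently
$$p_R\wedge\Omega=\sum_{x\in X_1}\sum_{y\in X_2}\sigma(xy)\,p_R\wedge p_x\wedge p_y$$
is a linear combination of the elements $p_R\wedge p_x\wedge p_y$ with $(x,y)\in X_3\times X_4$. By Lemma \ref{lem_generic}, $\sigma(xy)=0$ for all $(x,y)\in X_1\times X_2$. In particular $\sigma(uv)=0$.
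\end{proof}

We can now prove both theorems. The first follows by induction from Lemma \ref{lem_split}, and the main theorem then follows by amplification.

\begin{proof}[Proof of Theorem \ref{thm_large}]
For $y\ge1$, let $g(y)$ be the maximum number of edges in a $y$-vertex graph whose components have at most $\ell-k$ vertices each. Put $g(y)=0$ for $y\le0$. The function $g$ is non-decreasing, and $g(y_1)+g(y_2)\le g(y_1+y_2)$ for $y_1,y_2\ge0$. By convexity, $g(n-k)=q\binom{\ell-k}{2}+\binom r2$.

For the lower bound, join a clique on $k$ vertices completely to a graph attaining $g(n-k)$. The result has $kn-\binom{k+1}{2}+g(n-k)$ edges. The clique separates any two components of the second graph, so every $k$-inseparable set has at most $\ell$ vertices.

For the upper bound, by Lemmas \ref{lem_closure} and \ref{lem_count}(i) it suffices to prove that
$$s(G)\le g(n-k)$$
for every $k$-closed graph $G$ with no $K_{\ell+1}$ and with any number $n$ of vertices. We use induction on $n$. If $G$ is complete, then $n\le\ell$, and the bound is Lemma \ref{lem_count}(ii). Otherwise $G$ has a separation $(A,T,B)$ of order at most $k$. Let $n_1=|A\cup T|$ and $n_2=|B\cup T|$. Then $n_1,n_2<n$ and $(n_1-k)+(n_2-k)\le n-k$. By Lemma \ref{lem_split} and the induction hypothesis,
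$$s(G)\le s(G[A\cup T])+s(G[B\cup T])\le g(n_1-k)+g(n_2-k)\le g(n-k).$$
The last step uses superadditivity and monotonicity if $n_1,n_2\ge k$, and monotonicity alone otherwise.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm_main}]
Theorem \ref{thm_large}, applied with $K$ and $K+1$ in the roles of $k$ and $\ell$, gives
$$f_K(N)\le KN-\binom{K+1}{2}<KN-\frac{K^2}{2}\qquad\text{for all } N\ge K\ge1 .$$
If $f_k(n)>((2k-1)n-k^2)/2$ for some $n\ge k$, then Lemma \ref{lem_amplify} contradicts this inequality. Together with Proposition \ref{prop_warmup}, this proves the formula for $f_k(n)$.

A graph of average degree at least $2k-1$ has $n\ge 2k$ vertices and at least $(2k-1)n/2>f_k(n)$ edges, so it has a $(k+1)$-block. On the other hand, $2f_k(n)/n$ tends to $2k-1$ as $n\to\infty$. Hence $d_{k+1}=2k-1$.
\end{proof}

\section{Concluding remarks}

We have determined how many edges force a $(k+1)$-block, and how many force one of any prescribed larger size. We end with some comments on the proof and some questions that it leaves open.

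\begin{itemize}
\item Before rounding, $f_k(n)$ lies exactly halfway between $(k-1)n-\binom k2$ and $kn-\binom{k+1}{2}$, the edge counts of generic rigidity in dimensions $k-1$ and $k$. So the stress count alone does not give Theorem \ref{thm_main}. Its error is $(n-k)/2$. After a blow-up by a factor $m$, this error grows like $m$ while any surplus grows like $m^2$, which is why the amplification recovers the exact value.

\item Repeated use of Lemma \ref{lem_split} shows that every stress of a $k$-closed graph is a sum of stresses of its cliques. Applied to the closure in Lemma \ref{lem_closure}, this says that every generic stress of a graph in dimension $k$ is a sum of stresses of the complete graphs on its $(k+1)$-blocks. In particular, every circuit of the generic $k$-dimensional rigidity matroid has a $(k+1)$-block with at least $k+2$ vertices.

\item The extremal graphs for Theorem \ref{thm_main} are not unique. For instance, if $n-k$ is even and $G$ is the graph of Proposition \ref{prop_warmup}, then its blow-up $G_m$ attains $f_{mk}(mn)$ for every $m$. It would be interesting to describe all of them.

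\item One can ask the same question for the minimum degree, as was also done in \cite{CDHH}. Theorem \ref{thm_main} shows that minimum degree $2k-1$ forces a $(k+1)$-block when $k\ge2$. For even $k$, replacing each vertex of a cycle of length at least four by a clique on $k/2$ vertices gives a graph of minimum degree $3k/2-1$ without a $(k+1)$-block. Our argument only counts edges, and it does not close this gap.

\begin{question}
Does every graph of minimum degree at least $3k/2$ have a $(k+1)$-block?
\end{question}
\end{itemize}

\end{document}
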